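\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\lto}{\longrightarrow}

\numberwithin{equation}{section}

\begin{document}

\title{Frobenius periodicity on Fermat curves by integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\shE$ be the restriction of $\Omega_{\PP^2}$ to the Fermat curve of degree $d \geq 2$ in characteristic $p \equiv -1 \bmod 2d$. We give a short, self-contained proof of the theorem of Brenner and Kaid that $\shE$ is strongly semistable and that $F^*(\shE) \cong \shE(-3(p-1)/2)$. The isomorphism is written down by integrating polynomials in one variable, and strong semistability follows from it.
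\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $p>0$, let $C=V_+(X^d+Y^d-Z^d) \subset \PP^2$ be a smooth Fermat curve of degree $d \geq 2$ over $K$, and let $F$ be its absolute Frobenius morphism. A vector bundle on $C$ is \emph{strongly semistable} if its pull-backs under $F^e$, $e \geq 0$, are all semistable. H.~Brenner and A.~Kaid proved in \cite[Theorem 3.4]{brennerkaid} that for $p \equiv -1 \bmod 2d$ the bundle $\shE=\Omega_{\PP^2}|_C$ is strongly semistable and satisfies
$$F^*(\shE) \cong \shE\Bigl(-\frac{3(p-1)}{2}\Bigr).$$
On the Fermat curve of degree $2d$ this produces a rank-$2$ bundle isomorphic to its own Frobenius pull-back. Such a bundle becomes trivial on a finite \'etale cover, by a theorem of H.~Lange and U.~Stuhler \cite[Satz 1.4]{langestuhler}.

We know of two earlier proofs. The original one starts with strong semistability, which is obtained from P.~Monsky's formula for the Hilbert-Kunz multiplicity \cite{monsky} through the dictionary of \cite{brenner} and \cite{trivedi}. It then splits two auxiliary bundles coming from $\PP^1$ and checks point by point that three sections generate $F^*(\shE)(\frac{3p+1}{2})$. The second proof, by D.~Brinkmann and A.~Kaid \cite[Theorem 2.14]{brinkmannkaid}, also covers $p \equiv 1 \bmod 2d$. It rests on C.~Han's theorem on syzygy gaps and on the free resolutions constructed by A.~Kustin, H.~Rahmati and A.~Vraciu \cite{krv} by means of linkage, Pfaffians and identities between binomial coefficients. For $p=2d-1$, A.~St\"abler \cite[Proposition 1.4]{staebler} made the isomorphism explicit, relying on the original proof, and he asked for a description with $d$ fixed and $p$ varying \cite[Remark 1.6]{staebler}.

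In this note we prove the theorem by giving such a description. The Fermat equation says that the three points $0$, $X^d$, $Z^d$ of an affine line have the differences $X^d$, $Y^d$, $Z^d$. The integrals of a polynomial from each of these points to the next add up to zero, and if the polynomial vanishes to high order at the three points, then the integrals are divisible by high powers of $X$, $Y$ and $Z$ respectively. This yields syzygies of $X^p,Y^p,Z^p$, and with them a map between two bundles with the same determinant. It remains to see that this map has rank two at the generic point, which comes down to the fact that a polynomial cannot have more zeros than its degree. No Hilbert-Kunz theory, no result on syzygy gaps or resolutions, and no prior knowledge of semistability is needed.

Integrals of this kind are known from other contexts. J.~Bandlow and G.~Musiker \cite{bandlowmusiker} used them for quasi-invariants of symmetric groups. M.~Feigin, Z.~Wang and M.~Yoshinaga \cite[Section 2.1]{fwy} used them to give bases for multiarrangements of three lines over $\mathbb{C}$, which amounts to describing the syzygies of powers of three binary linear forms. The idea of looking for three syzygies of total degree $\frac{3p+1}{2}$ comes from \cite{brennerkaid}, and matching them with the Koszul relations appears in \cite{staebler}. Our contribution is the observation that suitable integrals give the isomorphism directly.

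\section{A lemma on integrals}

We fix the following notation. Let $K$ be a field of characteristic $p>0$ with $p \nmid d$, and let $R=K[X,Y,Z]/(X^d+Y^d-Z^d)$. The plane curve $C=\Proj R$ is smooth, so $R$ is a domain, and we write $L$ for its field of fractions. We put
$$(X_1,X_2,X_3):=(X,Y,Z), \qquad (t_1,t_2,t_3):=(Z^d,0,X^d)$$
and read indices modulo $3$. By the equation of the curve we have
\begin{equation}
\label{differences}
t_{i+2}-t_{i+1}=\pm X_i^d \qquad \text{for } i=1,2,3.
\end{equation}
In particular the $t_i$ are distinct. Let $T$ be a new variable and
$$P:=(T-t_1)(T-t_2)(T-t_3) \in R[T].$$

A polynomial $f \in L[T]$ of degree at most $p-2$ can be integrated term by term. It has a primitive $G$ of degree at most $p-1$, which is unique up to an additive constant. For such $f$ we define
$$I_i(f):=\int_{t_{i+1}}^{t_{i+2}} f\,dT:=G(t_{i+2})-G(t_{i+1}).$$
The maps $I_i$ are $L$-linear and satisfy
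\begin{equation}
\label{sumzero}
I_1(f)+I_2(f)+I_3(f)=0.
\end{equation}
If we give $T$ the weight $d$, then they send a homogeneous $f \in R[T]$ of weight $w$ to $R_{w+d}$.

Part (1) of the following lemma and its proof are those of \cite[Proposition 2.2]{fwy}. Over $\mathbb{C}$, part (2) is shown in the proof of \cite[Theorem 2.3]{fwy} by comparing leading monomials; we count zeros instead.

\begin{lemma}
\label{integrallemma}
With the notation above, the following hold.
\begin{enumerate}
\item If $f \in R[T]$ has degree at most $p-2$ and is divisible in $R[T]$ by $(T-t_{i+1})^a(T-t_{i+2})^b$, then $I_i(f) \in X_i^{d(a+b+1)}R$.
\item Let $n \geq 1$ with $3n \leq p$, and let $\ell \in L[T]$ have degree at most $1$. If $I_i(\ell P^{n-1})=0$ for $i=1,2,3$, then $\ell=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f=(T-t_{i+1})^a(T-t_{i+2})^b g$ and $h=t_{i+2}-t_{i+1}$. The substitution $T=t_{i+1}+hS$ preserves degrees and gives
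$$I_i(f)=h^{a+b+1}\int_0^1 S^a(S-1)^b g(t_{i+1}+hS)\,dS.$$
The last integral lies in $R$, and $h=\pm X_i^d$ by \eqref{differences}.

(2) The polynomial $\ell P^{n-1}$ has degree at most $3n-2 \leq p-2$. Let $G$ be its primitive of degree at most $3n-1$ with $G(t_1)=0$. By assumption $G$ also vanishes at $t_2$ and $t_3$. Since $(T-t_i)^{n-1}$ divides $G'$ and $n<p$, expanding $G$ in powers of $T-t_i$ shows that $(T-t_i)^n$ divides $G$. So $G$ has $3n$ zeros, counted with multiplicity. Hence $G=0$ and $\ell=0$.
\end{proof}

\section{The twisted periodicity}

For $a \geq 1$ the \emph{syzygy bundle} $\Syz(X^a,Y^a,Z^a)$ is the kernel of the surjection $\shO_C(-a)^3 \to \shO_C$ given by $X^a,Y^a,Z^a$. It has rank $2$ and determinant $\shO_C(-3a)$. The Euler sequence identifies $\Omega_{\PP^2}|_C$ with $\Syz(X,Y,Z)$, and the Frobenius pull-back of this bundle is $\Syz(X^p,Y^p,Z^p)$. Since $X,Y,Z$ have no common zero on $C$, their Koszul complex gives the exact sequence
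\begin{equation}
\label{koszul}
0 \lto \shO_C(-1) \xrightarrow{(X,Y,Z)} \shO_C^3 \lto \Syz(X,Y,Z)(2) \lto 0,
\end{equation}
in which the standard basis is mapped to $(0,Z,-Y)$, $(-Z,0,X)$, $(Y,-X,0)$.

\begin{theorem}[Brenner, Kaid]
\label{maintheorem}
Let $C$ be the Fermat curve $X^d+Y^d=Z^d$ of degree $d \geq 2$ over a field $K$ of characteristic $p \equiv -1 \bmod 2d$, and put $\shE:=\Omega_{\PP^2}|_C$. Then
$$F^*(\shE) \cong \shE\Bigl(-\frac{3(p-1)}{2}\Bigr),$$
and $\shE$ is strongly semistable.
\end{theorem}

\begin{proof}
Write $p=2dn-1$ and $m:=\frac{3p+1}{2}=3dn-1$. As $d \geq 2$, we have $p \geq 4n-1 \geq 3n$, so the integrals below are defined.

\smallskip

\noindent \underline{Step 1.} We construct a morphism $\varphi:\shE(2) \to F^*(\shE)(m)$.

\smallskip

The three linear polynomials
$$\ell_1:=X^{d-1}(T-t_1), \qquad \ell_2:=Y^{d-1}(T-t_2), \qquad \ell_3:=-Z^{d-1}(T-t_3)$$
satisfy
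\begin{equation}
\label{relation}
X\ell_1+Y\ell_2+Z\ell_3=X^d(T-Z^d)+Y^dT-Z^d(T-X^d)=0.
\end{equation}
The element $I_i(\ell_jP^{n-1}) \in R$ is homogeneous of degree $(d-1)+d(3n-2)+d=m$. By Lemma \ref{integrallemma}(1) it is divisible by $X_i^{2dn}=X_i^{p+1}$ if $j \neq i$, and by $X_i^{d-1}X_i^{d(2n-1)}=X_i^p$ if $j=i$. In view of \eqref{sumzero}, the triples
\begin{equation}
\label{sections}
s_j:=\left(\frac{I_1(\ell_jP^{n-1})}{X^p},\ \frac{I_2(\ell_jP^{n-1})}{Y^p},\ \frac{I_3(\ell_jP^{n-1})}{Z^p}\right), \qquad j=1,2,3,
\end{equation}
are therefore global sections of $\Syz(X^p,Y^p,Z^p)(m)=F^*(\shE)(m)$. From \eqref{relation} we get $Xs_1+Ys_2+Zs_3=0$. By \eqref{koszul}, the map $\shO_C^3 \to F^*(\shE)(m)$ given by $s_1,s_2,s_3$ thus factors through a morphism $\varphi:\shE(2) \to F^*(\shE)(m)$.

\smallskip

\noindent \underline{Step 2.} We show that $\varphi$ is an isomorphism.

\smallskip

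The polynomials $\ell_1,\ell_2$ are linearly independent over $L$, since $t_1 \neq t_2$. By Lemma \ref{integrallemma}(2) so are $s_1,s_2$, and hence $\det \varphi \neq 0$. The source and the target of $\varphi$ both have determinant $\shO_C(1)$, because $-3+4=1=-3p+2m$. So $\det \varphi$ is a non-zero element of $\Gamma(C,\shO_C)=K$, and $\varphi$ is an isomorphism. Since $2-m=-\frac{3(p-1)}{2}$, this is the first assertion.

\smallskip

\noindent \underline{Step 3.} We deduce strong semistability by the standard argument for periodic bundles.

\smallskip

We may assume that $K$ is algebraically closed. By Step 2 every $F^{e*}(\shE)$ is a twist of $\shE$, so it suffices to show that $\shE$ is semistable. Let $\mu:=\deg(\shE)/2$ and let $\shL \subset \shE$ be a line subbundle of degree $\mu+\delta$. Twisting the inclusion $F^{e*}(\shL) \subset F^{e*}(\shE)$ gives a line subbundle of $\shE$ of degree $\mu+p^e\delta$, for every $e \geq 0$. But all line subbundles of $\shE \subset \shO_C(-1)^3$ have negative degree. Hence $\delta \leq 0$.
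\end{proof}

\begin{remark}
\label{plusone}
The same method proves both assertions for $p \equiv 1 \bmod 2d$, the case left open in \cite[Remark 3.5]{brennerkaid} and settled in \cite[Theorem 2.14]{brinkmannkaid}. Write $p=2dn+1$, so that $p>3n$, and replace $\ell_j$ in \eqref{sections} by the quadratic polynomial
$$q_j:=X_{j+1}X_{j+2}(T-t_{j+1})(T-t_{j+2}).$$
The integrands have degree $3n-1 \leq p-2$ in $T$, and $I_i(q_jP^{n-1})$ is homogeneous of degree $3dn+2=\frac{3p+1}{2}$. By Lemma \ref{integrallemma}(1) it is divisible by $X_i \cdot X_i^{2dn}$ if $j \neq i$ and by $X_i^{d(2n+1)}$ if $j=i$, hence always by $X_i^p$. We have $Xq_1+Yq_2+Zq_3=XYZ\,P'$, and the primitive $P^n/n$ of $P'P^{n-1}$ vanishes at every $t_i$. So again $Xs_1+Ys_2+Zs_3=0$, and we obtain $\varphi$ as in Step 1. By Lagrange interpolation the $q_j$ span all polynomials of degree at most $2$ over $L$, in particular the linear ones. By Lemma \ref{integrallemma}(2) two of the $s_j$ are therefore independent, so $\det \varphi \neq 0$. The rest of the proof is unchanged.
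\end{remark}

\section{Examples}

In this section we evaluate \eqref{sections} in the simplest case and then remove the twist.

\begin{example}
Let $p=2d-1$, that is, $n=1$. Only linear polynomials have to be integrated, and we find
\begin{align*}
2s_1&=(-Y^d-Z^d,\ -X^{d-1}Y,\ X^{d-1}Z),\\
2s_2&=(XY^{d-1},\ X^d+Z^d,\ -Y^{d-1}Z),\\
2s_3&=(XZ^{d-1},\ -YZ^{d-1},\ Y^d-X^d).
\end{align*}
Up to order and sign these are the generators in \cite[Proposition 1.4]{staebler}.
\end{example}

\begin{example}
Let $d \geq 2$ and $p \equiv \pm 1 \bmod 2d$, let $D$ be the Fermat curve $U^{2d}+V^{2d}=W^{2d}$, and put $\shS:=\Syz(U^2,V^2,W^2)(3)$ on $D$. Following \cite[Example 5.1]{brennerkaid}, we use the morphism $D \to C$ given by $(X,Y,Z)=(U^2,V^2,W^2)$, under which $\shO_C(1)$ pulls back to $\shO_D(2)$. The pull-back of $\varphi$ is an isomorphism $\shS(1) \to F^*(\shS)(1)$, so $\shS \cong F^*(\shS)$. It sends the generators $(0,W^2,-V^2)$, $(-W^2,0,U^2)$, $(V^2,-U^2,0)$ to the triples obtained from $s_1,s_2,s_3$ by this substitution. This is an explicit description of the kind asked for in \cite[Remark 1.6]{staebler}.
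\end{example}

\begin{thebibliography}{99}

\bibitem{bandlowmusiker}
J.~Bandlow and G.~Musiker, \emph{A new characterization for the $m$-quasiinvariants of $S_n$ and explicit basis for two row hook shapes}, arXiv:0707.3174.

\bibitem{brenner}
H.~Brenner, \emph{The rationality of the Hilbert-Kunz multiplicity in graded dimension two}, Math. Ann. \textbf{334} (2006), 91--110.

\bibitem{brennerkaid}
H.~Brenner and A.~Kaid, \emph{An explicit example of Frobenius periodicity}, arXiv:1011.4186.

\bibitem{brinkmannkaid}
D.~Brinkmann and A.~Kaid, \emph{Rank-$2$ syzygy bundles on Fermat curves and an application to Hilbert-Kunz functions}, arXiv:1410.0872.

\bibitem{fwy}
M.~Feigin, Z.~Wang and M.~Yoshinaga, \emph{Integral expressions for derivations of multiarrangements}, arXiv:2309.01287.

\bibitem{krv}
A.~R.~Kustin, H.~Rahmati and A.~Vraciu, \emph{The resolution of the bracket powers of the maximal ideal in a diagonal hypersurface ring}, arXiv:1012.1026.

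\bibitem{langestuhler}
H.~Lange and U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem{monsky}
P.~Monsky, \emph{The Hilbert-Kunz multiplicity of an irreducible trinomial}, J. Algebra \textbf{304} (2006), 1101--1107.

\bibitem{staebler}
A.~St\"abler, \emph{An explicit computation of a family of trivialising \'etale covers}, arXiv:1111.2131.

\bibitem{trivedi}
V.~Trivedi, \emph{Semistability and Hilbert-Kunz multiplicities for curves}, J. Algebra \textbf{284} (2005), 627--644.

\end{thebibliography}

\end{document}
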